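\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CR}{{\mathcal R}}

\begin{document}

\title{Equilibrium States for Partially Hyperbolic Horseshoes: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Leplaideur, Oliveira and Rios on the partially hyperbolic horseshoe of \cite{DHRS}. They assert that ergodic measures are hyperbolic, that continuous potentials have equilibrium states, generically unique, and that the central potential has a phase transition. Everything needed about central Lyapunov exponents comes from one inequality for a single iterate of the map, obtained by measuring central vectors in the metric $dy/(y(1-y))$.
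\end{abstract}

\section{Introduction}

On a uniformly hyperbolic horseshoe, Lyapunov exponents stay away from zero and each H\"older potential has exactly one equilibrium state \cite{Bo}. A natural way to test how much of this survives without uniformity is to examine maps lying on the boundary of the hyperbolic systems.

D\'iaz, Horita, Rios and Sambarino \cite{DHRS} built such a map: a \emph{partially hyperbolic} horseshoe containing two saddles $P$ and $Q$ of different indices, joined by a cycle. Leplaideur, Oliveira and Rios \cite{LOR} showed that its ergodic measures are all hyperbolic and that equilibrium states always exist, but that uniqueness fails for a smooth potential. Since then, uniqueness has been obtained for several classes of potentials (\cite{RS,OOS}), and phase transitions have been found for the related porcupine-like horseshoes (\cite{DG,DGR}). Existence of equilibrium states also follows from general theorems on entropy-expansiveness (\cite{CY,DFPV}), which we shall not use. For the description of the central exponents we know of no proof other than the original one, which is the one quoted in \cite{OOS}.

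That proof splits an itinerary into blocks $0\dots01$, writes the central derivative as a product over the blocks, and bounds the factors by means of an auxiliary sequence of constants. It then estimates the exponent in terms of the recurrence and the frequency of each block. The same estimates yield trivial central fibers, hence generating partitions, hence equilibrium states. The phase transition comes from a study of the pressure function.

In this paper we prove the three main theorems of \cite{LOR} without blocks, frequencies, triviality of fibers or ergodic decomposition. We exhibit a \emph{continuous} function $g\ge0$ such that the central exponent $\lambda^c_\mu$ of every invariant probability $\mu$ satisfies
$$
\lambda^c_\mu+\int g\,d\mu\le\mu(\{Q\})-\mu(\{P\}),
$$
and such that $\int g\,d\mu>0$ unless $\mu$ is carried by $\{P,Q\}$. This gives at once the sign of the exponents and the behavior of measures whose exponents tend to zero. Existence of equilibrium states is proved independently, by a counting argument, and the phase transition is read off from one identity.

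Several ingredients are borrowed. The metric $dy/(y(1-y))$ is the Hilbert metric of the interval, whose contraction by projective maps goes back to Birkhoff \cite{Bi}. The factors $y(1-y)$ already appear in the block product of \cite[Section 3.1]{LOR}, a section that draws on \cite{DHRS}. That product is the closest precedent for our Lemma~\ref{l.step}; what we add is the function $g$ and the inequality above. Counting intervals of monotonicity is a classical way to bound entropy in dimension one (see \cite{MS}), and the absence of entropy along central curves also underlies \cite{CY,DFPV}. The argument for generic uniqueness is the standard one, going back to Mazur \cite{Ma}. Finally, the formula for the critical parameter is stated in \cite[Remark 1]{LOR}; here it serves as the definition.

\subsection{Definition of the horseshoes}\label{s.model}

Let $I=[0,1]$, $R=I^3$, $R_0=I^2\times[0,1/6]$ and $R_1=I^2\times[5/6,1]$. Fix $\lambda_0,\lambda_1,\sigma\in(0,1/3)$, $\beta_0>6$ and $\beta_1\in(3,4)$, and put
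$$
F(x,y,z)=\begin{cases}
(\lambda_0x,\ f_0(y),\ \beta_0z)&\text{on }R_0,\\
(3/4-\lambda_1x,\ f_1(y),\ \beta_1(z-5/6))&\text{on }R_1,
\end{cases}
$$
where
$$
f_0(y)=\frac{ey}{1+(e-1)y},\qquad f_1(y)=\sigma(1-y).
$$
Thus $f_0$, called $f$ in \cite{LOR}, is the time one map of the vector field
$$
v(y)=y(1-y).
$$
The two branches of $F$ are injective and have disjoint images, so $F$ is a homeomorphism of the compact set $\Lambda=\bigcap_{n\in\Z}F^{-n}(R_0\cup R_1)$. From now on $F$ is restricted to $\Lambda$. The points $Q=(0,0,0)$ and $P=(0,1,0)$ are fixed.

For $X\in\Lambda$ we write $y_n$ for the second coordinate of $F^n(X)$. The \emph{itinerary} $(i_n)_{n\in\Z}$ of $X$ is defined by $F^n(X)\in R_{i_n}$, so that $y_{n+1}=f_{i_n}(y_n)$. We need two elementary properties.

\begin{itemize}
\item[(a)] If two itineraries agree for $|n|\le m$, the $x$-coordinates of the two points differ by at most $3^{-m}$, and so do their $z$-coordinates. Indeed, each branch contracts $x$ and expands $z$ by a factor of at least $3$.

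\item[(b)] $h_{top}(F)>0$. Indeed, the maps acting on $x$ and $y$ send $I$ into $I$, while in the $z$ direction the image of $[0,1/6]$ covers $I$ and that of $[5/6,1]$ covers $[0,1/6]$. By compactness, every sequence without two consecutive $1$'s is an itinerary. This gives at least $2^n$ words of length $2n$, and $R_0$, $R_1$ are a positive distance apart.
\end{itemize}

The central direction $E^c$ is that of the $y$-axis. The function $\varphi=\log|DF|_{E^c}|$ equals $\log|f_i'(y)|$ on $R_i$. It is continuous, with $\varphi(Q)=1$ and $\varphi(P)=-1$. Writing $S_n\psi=\sum_{k=0}^{n-1}\psi\circ F^k$, we have $S_n\varphi=\log|DF^n|_{E^c}|$. Let $\CM$ be the weak$^\star$ compact set of invariant probabilities on $\Lambda$. The \emph{central Lyapunov exponent} of $\mu\in\CM$ is
$$
\lambda^c_\mu=\int\varphi\,d\mu,
$$
and it depends continuously on $\mu$. A point is \emph{recurrent} if it belongs to its own $\omega$-limit set; no backward recurrence is required.

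\section{Statement of the main results}

The following statements contain Theorems 2.1, 2.2 and 2.3 of \cite{LOR}. The first one describes the central exponents. Since $\lambda^c_{\delta_Q}=1$ and the other two directions are uniformly hyperbolic, it shows that every ergodic measure is hyperbolic.

\begin{theorem}\label{t.A}
The central direction behaves as follows.
\begin{enumerate}
\item If $X\ne Q$ is recurrent, then $\sup_{n\ge0}|DF^n(X)|_{E^c}|<\infty$, and so
$$
\limsup_{n\to+\infty}\frac1n\log|DF^n(X)|_{E^c}|\le0.
$$
If $\mu\in\CM$ and $\mu(\{Q\})=0$, then $\lambda^c_\mu<0$. This applies to every ergodic $\mu\neq\delta_Q$.
\item Every sequence of ergodic measures $\mu_n$ with $\lambda^c_{\mu_n}\to0$ has weak$^\star$ limit $\frac12(\delta_Q+\delta_P)$.
\end{enumerate}
\end{theorem}

The \emph{pressure} of a continuous potential $\phi$, defined on $R$ or only on $\Lambda$, is
$$
\CP(\phi)=\sup_{\mu\in\CM}\Big(h_\mu(F)+\int\phi\,d\mu\Big),
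$$
and the measures attaining the supremum are its \emph{equilibrium states}.

\begin{theorem}\label{t.B}
Equilibrium states exist for all continuous potentials. The potentials having exactly one form a residual subset of $C^0(\Lambda)$.
\end{theorem}

The last result concerns the smooth potentials $\phi_t=t\varphi$, for $t\in\R$.

\begin{theorem}\label{t.C}
The maximum
$$
t_0=\max_{\mu\in\CM\setminus\{\delta_Q\}}\frac{h_\mu(F)}{1-\lambda^c_\mu}
$$
exists and is positive. Moreover:
\begin{enumerate}
\item If $t>t_0$, the only equilibrium state of $\phi_t$ is $\delta_Q$.
\item If $t<t_0$, every equilibrium state $\mu$ of $\phi_t$ is singular with respect to $\delta_Q$ and satisfies $\lambda^c_\mu<0$.
\item The equilibrium states of $\phi_{t_0}$ include both $\delta_Q$ and a measure singular with respect to $\delta_Q$.
\end{enumerate}
\end{theorem}

Besides the theorems of Poincar\'e and Birkhoff and the basic properties of the entropy of a partition, we use three textbook facts about a continuous map $F$ of a compact metric space \cite[Chapter 8]{Wa}. The function $\mu\mapsto h_\mu(F)$ is affine. Its supremum is $h_{top}(F)$. Lastly, $h_\mu(F)=\lim_m h_\mu(F,\xi_m)$ for any finite Borel partitions $\xi_m$ whose diameters tend to zero.

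\section{Central Lyapunov exponents}

In the metric $dy/v(y)$ on $(0,1)$, the map $f_0$ is an isometry and $f_1$ shortens every nonzero vector. We record part of this gain in the function
$$
g(x,y,z)=\begin{cases}
0&\text{on }R_0,\\
\log\big(1+(1-\sigma)(1-y)\big)&\text{on }R_1.
\end{cases}
$$
Although the metric is singular at $y=0$ and $y=1$, the function $g$ is continuous and non-negative on all of $\Lambda$.

\subsection{An inequality for the central derivative}

\begin{lemma}\label{l.step}
If $X\in\Lambda$ and $0<y_0<1$, then $0<y_1<1$ and
$$
\varphi(X)+g(X)\le\log v(y_1)-\log v(y_0).
$$
\end{lemma}

\begin{proof}
Both $f_0$ and $f_1$ send $(0,1)$ into itself. For $y$ in this interval,
$$
\frac{v(f_0(y))}{v(y)}=\frac{e}{(1+(e-1)y)^2}=f_0'(y)
$$
and
$$
\frac{v(f_1(y))}{v(y)}=\sigma\Big(1+\frac{(1-\sigma)(1-y)}{y}\Big)
\ge|f_1'(y)|\,\big(1+(1-\sigma)(1-y)\big).
$$
Take logarithms.
\end{proof}

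Let $G$ be the set of points of $\Lambda$ whose forward orbit visits $R_1$ infinitely often. Any other orbit eventually stays in $R_0$. Along it $z$ is then zero, $x\to0$, and $y$ either is zero or tends to $1$, so the orbit converges to $Q$ or to $P$. Consequently,
\begin{equation}\label{e.rec}
\text{every recurrent point lies in }G\cup\{P,Q\}.
\end{equation}
By Poincar\'e's theorem, $G\cup\{P,Q\}$ has full measure for every $\mu\in\CM$.

\begin{lemma}\label{l.orbit}
If $X\in G$, then $g(F^k(X))>0$ for some $k\ge0$, and
$$
\sup_{n\ge0}S_n(\varphi+g)(X)<\infty.
$$
\end{lemma}

\begin{proof}
Let $0\le j<k$ be two times at which the orbit is in $R_1$. We have $y_{j+1}\le\sigma<1$, and both $f_0$ and $f_1$ send $[0,1)$ into itself, so $y_k<1$. Hence $g(F^k(X))>0$ and $y_{k+1}=\sigma(1-y_k)\in(0,1)$. From time $k+1$ on, Lemma~\ref{l.step} applies at every step. Summing and using $v\le1$, we get $S_n(\varphi+g)(F^{k+1}(X))\le-\log v(y_{k+1})$ for all $n$.
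\end{proof}

\begin{proposition}\label{p.main}
Every $\mu\in\CM$ satisfies
\begin{equation}\label{e.main}
\lambda^c_\mu+\int g\,d\mu\le\mu(\{Q\})-\mu(\{P\}).
\end{equation}
If $\int g\,d\mu=0$, then $\mu(\{P,Q\})=1$.
\end{proposition}

\begin{proof}
By Birkhoff's theorem, the left side of \eqref{e.main} is the integral of the almost everywhere defined limit of $\frac1nS_n(\varphi+g)$. This limit is $1$ at $Q$, is $-1$ at $P$, and is non-positive on $G$ by Lemma~\ref{l.orbit}. This proves \eqref{e.main}. If $\int g\,d\mu=0$, then almost everywhere $g\circ F^k=0$ for all $k\ge0$, so $\mu(G)=0$ by Lemma~\ref{l.orbit}.
\end{proof}

\subsection{Proof of Theorem \ref{t.A}}

Let $X\ne Q$ be recurrent. By \eqref{e.rec}, either $X=P$ and $S_n\varphi(X)=-n$, or $X\in G$ and $S_n\varphi(X)\le S_n(\varphi+g)(X)$ is bounded above by Lemma~\ref{l.orbit}.

If $\mu(\{Q\})=0$, then \eqref{e.main} gives $\lambda^c_\mu\le-\int g\,d\mu-\mu(\{P\})$. The right side is negative, because $\mu(\{P\})=1$ when the integral vanishes. An ergodic measure other than $\delta_Q$ gives no mass to the fixed point $Q$, so item \emph{1} is proved.

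Now let $\mu_n$ be ergodic with $\lambda^c_{\mu_n}\to0$. For large $n$ we have $\mu_n\ne\delta_Q$, and so
$$
0\le\int g\,d\mu_n\le-\lambda^c_{\mu_n}\longrightarrow0.
$$
Since $g$ and $\varphi$ are continuous, any accumulation point $\mu$ has $\int g\,d\mu=0$ and $\lambda^c_\mu=0$. The first equality gives $\mu(\{P,Q\})=1$, and the second then gives $\mu(\{Q\})=\mu(\{P\})$. As $\CM$ is compact, item \emph{2} follows. \qed

\begin{remark}
We do not need the triviality of central fibers proved in \cite{LOR}, but it also follows from Lemma~\ref{l.step}. Suppose that a word $10^k1$ occurs infinitely often in the past of an itinerary. One occurrence maps $I$ onto the compact interval $f_1f_0^kf_1(I)\subset(0,1)$, which has finite length for $dy/v(y)$. No later symbol increases this length. The last symbol of each later occurrence acts on points $y\le f_0^k(\sigma)<1$, so it shrinks the length by a definite factor. Starting further and further in the past, we see that the itinerary determines $y_0$ and hence, by (a), the point.
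\end{remark}

\section{Proofs of Theorems \ref{t.B} and \ref{t.C}}

\subsection{Existence and generic uniqueness of equilibrium states}

The only property of $f_0$ and $f_1$ used here is that they are monotone. Let $\CR=\{\Lambda\cap R_0,\Lambda\cap R_1\}$, and for a partition $\xi$ write $\xi^n=\bigvee_{k=0}^{n-1}F^{-k}\xi$.

\begin{lemma}\label{l.usc}
For every $\mu\in\CM$ we have $h_\mu(F)=h_\mu(F,\CR)\le\log2$. The function $\mu\mapsto h_\mu(F)$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Cut $I$ into $m$ intervals of length $1/m$, and let $\CQ$ be the refinement of $\CR$ that also records which interval contains $y_0$. On a given atom of $\CR^n$, each of $y_0,\dots,y_{n-1}$ is the image of $y_0$ under a fixed monotone map $I\to I$. As $y_0$ runs through $I$, each of these $n$ images changes interval at most $m-1$ times. So the atom contains at most $1+n(m-1)\le nm$ atoms of $\CQ^n$, and
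$$
H_\mu(\CR^n)\le H_\mu(\CQ^n)\le H_\mu(\CR^n)+\log(nm).
$$
Therefore $\xi_m=\bigvee_{|k|\le m}F^{-k}\CQ$ satisfies $h_\mu(F,\xi_m)=h_\mu(F,\CQ)=h_\mu(F,\CR)$. By (a), the diameter of $\xi_m$ tends to zero as $m\to\infty$. Hence
$$
h_\mu(F)=h_\mu(F,\CR)=\inf_{n\ge1}\frac1nH_\mu(\CR^n).
$$
The atoms of $\CR^n$ are open and closed in $\Lambda$, so this is an infimum of continuous functions of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
The upper semicontinuous function $\mu\mapsto h_\mu(F)+\int\phi\,d\mu$ attains its maximum on the compact set $\CM$. This proves existence.

For $\psi\in C^0(\Lambda)$ and $k\ge1$, let $B_{\psi,k}$ be the set of potentials having two equilibrium states $\mu,\nu$ with $\int\psi\,d\mu-\int\psi\,d\nu\ge1/k$. The pressure is $1$-Lipschitz. So, by Lemma~\ref{l.usc}, when potentials converge uniformly, any accumulation point of their equilibrium states is an equilibrium state of the limit. Thus $B_{\psi,k}$ is closed. If $\phi+s\psi\in B_{\psi,k}$, the convex function $u\mapsto\CP(\phi+u\psi)$ has two supporting lines at $s$, with slopes $\int\psi\,d\mu\ne\int\psi\,d\nu$. For fixed $\phi$ this can happen only for countably many $s$, so $B_{\psi,k}$ has empty interior. Finally, the potentials with more than one equilibrium state form the union of the $B_{\psi,k}$, over $k\ge1$ and $\psi$ in a countable dense set.
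\end{proof}

\subsection{Phase transition: proof of Theorem \ref{t.C}}

Every $\mu\in\CM\setminus\{\delta_Q\}$ can be written as
$$
\mu=(1-a)\delta_Q+a\nu,\qquad 0<a\le1,\quad\nu\in\CM,\quad\nu(\{Q\})=0.
$$
Here $\lambda^c_\nu<0$ by Theorem~\ref{t.A}. Since $\delta_Q$ has entropy $0$ and exponent $1$,
$$
h_\mu(F)=a\,h_\nu(F),\qquad 1-\lambda^c_\mu=a(1-\lambda^c_\nu)>0.
$$
So the ratio $r(\mu)=h_\mu(F)/(1-\lambda^c_\mu)$ is well defined, and $r(\mu)=r(\nu)$. In particular, $r$ takes all of its values on the compact set $\{\eta\in\CM:\lambda^c_\eta\le0\}$, where it is upper semicontinuous by Lemma~\ref{l.usc}. It therefore has a maximum $t_0$. Removing the atom at $Q$ from a maximizing measure, we obtain $\nu_0$ with $r(\nu_0)=t_0$ and $\nu_0(\{Q\})=0$. By (b), some measure has positive entropy, so $t_0>0$.

The equilibrium states of $\phi_t$ are the measures that maximize $E_t(\mu)=h_\mu(F)+t\lambda^c_\mu-t$. We have $E_t(\delta_Q)=0$ and, for $\mu\ne\delta_Q$,
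\begin{equation}\label{e.E}
E_t(\mu)=(1-\lambda^c_\mu)\,(r(\mu)-t)=a\,E_t(\nu).
\end{equation}

If $t>t_0$, then \eqref{e.E} is negative for all $\mu\neq\delta_Q$, which is item \emph{1}. If $t=t_0$, it is non-positive and vanishes at $\nu_0$, which is item \emph{3}. If $t<t_0$, an equilibrium state $\mu$ satisfies $E_t(\mu)\ge E_t(\nu_0)>0$. Then $\mu\neq\delta_Q$, and $E_t(\mu)/a=E_t(\nu)\le E_t(\mu)$ forces $a=1$. Thus $\mu=\nu$ gives no mass to $Q$ and has negative central exponent, which is item \emph{2}. \qed

\end{document}
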